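\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Infinity-Harmonic Functions and the Threshold for Constant Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:} \textsf{We determine how much regularity forces the
speed $|\nabla u|$ of an $\infty$-harmonic function to be constant along a
streamline. In every dimension, the rate of change of $|\nabla u|^2$ is bounded
by the cube of the $\frac13$-H\"older constant of the gradient at the
streamline. Hence the speed is conserved above the exponent $\frac13$, which is
optimal. Above the exponent $\frac12$ the speed is continuously differentiable
and obeys Harnack's inequality. As a consequence, entire solutions with this
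regularity, in particular all classical ones, are affine.}}

\bigskip
{\small \textsf{AMS Classification 2020}: 35J94, 35J70, 35B53, 35B65, 49N60.}

\section{Introduction}

The $\infty$-Laplace Equation
$$
\Delta_\infty u\,\equiv\,\sum_{i,j}\frac{\partial u}{\partial x_i}
\frac{\partial u}{\partial x_j}\frac{\partial^2u}{\partial x_i\partial x_j}\,=\,0
$$
was introduced by G.~Aronsson \cite{A1}. For a function with second derivatives
it is a conservation law: the speed $|\nabla u|$ does not change along the
trajectories of $\nabla u$. Viscosity solutions need not respect this law.
E.~Lindgren and P.~Lindqvist \cite{LL} showed that it often fails for the
$\infty$-potentials of planar convex rings. There streamlines meet, and so the
gradient cannot be Lipschitz continuous. See also \cite{LL2}.

This raises two questions, which we consider for arbitrary solutions in any
dimension. How rough must a solution be in order to violate the law? And how
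much of the rigidity of smooth solutions survives without second derivatives?
We answer the first one completely and the second one for all H\"older
exponents above $\frac12$.

\paragraph{Notation.} Throughout, $u$ is $\infty$-harmonic, in the viscosity
sense, in a domain $\Omega\subset\mathbb R^n$, $n\ge2$. We write
$$H\,=\,\tfrac12|\nabla u|^2 .$$
The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$.

\paragraph{Some properties.} We use the following known results.
\begin{itemize}
\item \emph{Comparison with cones} \cite{CEG}. If
$\overline B(z,r)\subset\Omega$, then
\begin{equation}\label{cone}
u(y)\le u(z)+|y-z|\max_{|w-z|=r}\frac{u(w)-u(z)}{r},\qquad |y-z|\le r.
\end{equation}
\item \emph{Continuity of the gradient.} We have $u\in C^1(\Omega)$. Moreover,
there are $\alpha_n>0$ and $C_n$ such that
\begin{equation}\label{unif}
[\nabla u]_{C^{\alpha_n}(B(z,r/2))}\le C_n\,r^{-1-\alpha_n}\osc_{B(z,r)}u
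\qquad\text{when } B(z,r)\subset\Omega .
\end{equation}
In the plane this is due to O.~Savin \cite{S} and to L.~Evans and O.~Savin
\cite{ESa}. For $n\ge3$ it is Theorem 1.1 of the recent preprint \cite{O}.
\end{itemize}
Theorems \ref{cubic} and \ref{double} below use only \eqref{cone} and
$u\in C^1$. The estimate \eqref{unif} enters in Theorem \ref{harnack}, its
corollary, and Theorem \ref{point}.

\paragraph{Streamlines.} A \emph{streamline} is a $C^1$-curve $\gamma$ in
$\Omega$ with
$$\gamma'(t)\,=\,\nabla u(\gamma(t)).$$
At least one passes through each point, by Peano's Theorem. No uniqueness is
assumed, and critical points are allowed. We measure the roughness of the
gradient at an arc $\gamma:[a,b]\to\Omega$ by
$$
K(\gamma)\,=\,\lim_{\delta\to0}\,\sup\left\{
\frac{|\nabla u(x)-\nabla u(\gamma(t))|}{|x-\gamma(t)|^{1/3}}\;:\;
a\le t\le b,\ \ 0<|x-\gamma(t)|\le\delta\right\}.
$$
Our main result is the following.

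\begin{thm}[The cubic law]\label{cubic}
There is an absolute constant $C$ such that
$$
\boxed{\ \Bigl||\nabla u(\gamma(b))|^2-|\nabla u(\gamma(a))|^2\Bigr|
\,\le\,C\,K(\gamma)^3\,(b-a)\ }
$$
for every streamline $\gamma:[a,b]\to\Omega$. In particular, if
$\nabla u\in C^\beta_{loc}(\Omega)$ for some $\beta>\frac13$, then the speed is
constant along every streamline.
\end{thm}

The exponent $\frac13$ is optimal in all dimensions, see Section \ref{ex}. The
constant does not depend on $n$, and regularity is required only at the points
of the streamline in question.

The theorem is an analogue of Onsager's criterion for the conservation of energy
in the Euler equations, proved in \cite{CET} by a commutator estimate for the
mollified weak formulation. The $\infty$-Laplace Equation offers no such
formulation. Instead, we compare the given streamline with special ones, along
which the speed does not drop.

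The same estimates show that the speed is twice as regular as the gradient. A
similar doubling is known for the pressure in the Euler equations, cf.~\cite{I}.

\begin{thm}\label{double}
\begin{enumerate}
\item[(i)] Let $0<\beta<\frac12$. Then $\nabla u\in C^\beta_{loc}(\Omega)$ if
and only if $|\nabla u|^2\in C^{2\beta}_{loc}(\Omega)$.
\item[(ii)] If $\nabla u\in C^\beta_{loc}(\Omega)$ for some $\beta>\frac12$,
then $H\in C^1(\Omega)$. Every streamline is of class $C^2$ and satisfies
$\gamma''=\nabla H(\gamma)$.
\end{enumerate}
\end{thm}

Part (ii) is false for $\beta=\frac12$. The ``if'' in part (i) is a standard
argument for Hamilton--Jacobi equations, cf.~\cite{CS}; the new direction is the
other one.

We turn to the second question. Aronsson \cite{A2} proved that a non-constant
$C^2$-solution in a planar domain has no critical points, and that a
$C^2$-solution in the whole plane is affine. In higher dimensions Evans \cite{E}
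obtained Harnack's inequality for $|\nabla u|$ assuming four derivatives, and
Y.~Yu \cite{Y} excluded critical points for $C^2$-solutions. It turns out that
no second derivatives are needed for any of these conclusions.

\begin{thm}[Harnack's inequality for the speed]\label{harnack}
Assume that $\nabla u\in C^\beta_{loc}(\Omega)$ for some $\beta>\frac12$. If
$B(x_0,6R)\subset\Omega$, then
$$
\sup_{B(x_0,R)}|\nabla u|\,\le\,C\inf_{B(x_0,R)}|\nabla u|,
$$
where $C$ depends only on $n$. In particular, $u$ is constant or has no critical
points.
\end{thm}

The constant depends neither on $\beta$ nor on the H\"older norm. This gives
Aronsson's theorem in all dimensions, without any growth condition.

\begin{cor}\label{bern}
An $\infty$-harmonic function in $\mathbb R^n$ of class $C^{1,\beta}_{loc}$,
$\beta>\frac12$, is affine.
\end{cor}

As far as we know, for $n\ge3$ both statements are new even for $C^2$-solutions.

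Theorem \ref{cubic} also sharpens the results of \cite{LL}. Under the hypotheses
of Theorem 2 there, which hold for example when the outer boundary has a corner,
some streamline gains speed on its way to the inner boundary. This now rules out
every exponent above $\frac13$, and not only the exponent $1$. When the inner
boundary is a point, neither convexity nor the restriction to the plane is
needed.

\begin{thm}\label{point}
Let $\Omega\subset\mathbb R^n$ be a bounded domain containing the origin. Let
$V\in C(\overline\Omega)$ be $\infty$-harmonic in $G=\Omega\setminus\{0\}$, with
$V(0)=1$ and $V=0$ on $\partial\Omega$. Unless $\Omega$ is a ball centered at
the origin, the speed varies along some streamline. In particular,
$V\notin C^{1,\beta}_{loc}(G)$ for every $\beta>\frac13$.
\end{thm}

The failure of $C^2$-regularity was proved in \cite{SWY}, and that of
$C^{1,1}$-regularity, for convex planar domains, in \cite{LL}.

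The closest recent work is by K.~Xu \cite{X}, who proved that planar solutions
are of class $C^{1,1/3}_{loc}$. He also described their streamlines through the
inverse mean curvature flow and found that, away from critical points, the speed
has the better exponent $\frac23$. His methods rest on a duality that exists
only in two dimensions. Whether all solutions are of class $C^{1,1/3}_{loc}$
when $n\ge3$ is the main open problem in the subject, and \emph{we do not settle
it}. Theorem \ref{cubic} is the complementary statement: no solution can do
better than $\frac13$ at a streamline where its speed changes. Theorem
\ref{double} shows that the open problem is equivalent to the scalar assertion
$|\nabla u|^2\in C^{2/3}_{loc}$.

\section{Preliminaries}

Apart from \eqref{unif}, the equation is used in the proofs of Theorems
\ref{cubic}--\ref{harnack} only through the next proposition. It is a known
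consequence of the increasing slope estimate of \cite{CEG}, see also \cite{C}.
We include the proof.

\begin{prop}\label{monotone}
Let $D\subset\subset\Omega$ be open and let $x\in D$. There is a streamline
$\zeta$ with $\zeta(0)=x$ along which
$$H(\zeta(t))\,\ge\,H(x),$$
and which either is defined for all $t\ge0$ or runs forward until it reaches
$\partial D$. There is also such a streamline for $t\le0$.
\end{prop}

\begin{proof}
If $\nabla u(x)=0$, take the constant curve. Otherwise, let $\varepsilon>0$ be
small and put $x_0=x$. As long as $x_j\in D$, choose $x_{j+1}$ so that it
maximizes $u$ on $\partial B(x_j,\varepsilon)$, and set
$S_j=(u(x_{j+1})-u(x_j))/\varepsilon$. By \eqref{cone},
$$u(y)\le u(x_j)+S_j|y-x_j|\qquad\text{in }\overline B(x_j,\varepsilon),$$
with equality at $x_j$ and at $x_{j+1}$. The first contact gives
$S_j\ge|\nabla u(x_j)|$. The second gives
$$
\nabla u(x_{j+1})=\lambda_j\,\frac{x_{j+1}-x_j}{\varepsilon}
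\qquad\text{with }\lambda_j\ge S_j .
$$
Thus $|\nabla u(x_j)|$ is non-decreasing, and $u$ grows by at least
$\varepsilon|\nabla u(x)|$ at each step. The polygon through the points $x_j$
therefore leaves $D$, and its length is bounded independently of $\varepsilon$.
The direction of each edge is the value of $\nabla u/|\nabla u|$ at its
endpoint.

As $\varepsilon\to0$, Ascoli's Theorem and the continuity of $\nabla u$ produce
an integral curve of $\nabla u/|\nabla u|$ from $x$ to $\partial D$, on which
$|\nabla u|\ge|\nabla u(x)|$. A change of parameter makes it a streamline. For
$t\le0$, consider $-u$.
\end{proof}

In particular, a streamline whose speed varies must meet another streamline.

We record two identities. For every $C^1$-curve $\zeta$,
\begin{equation}\label{action}
\frac{d}{dt}u(\zeta)\,=\,H(\zeta)+\tfrac12|\zeta'|^2
-\tfrac12|\zeta'-\nabla u(\zeta)|^2 .
\end{equation}
Apply this to a streamline $\gamma$ and to its translate by a fixed vector
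$\xi$, and subtract:
\begin{equation}\label{shift}
\frac{d}{dt}\bigl(u(\gamma+\xi)-u(\gamma)\bigr)
\,=\,H(\gamma+\xi)-H(\gamma)-\tfrac12|\nabla u(\gamma+\xi)-\gamma'|^2 .
\end{equation}

\section{Estimates for the Speed}\label{est}

In this section we fix $0<\beta<\frac12$, $K>0$, and a streamline $\gamma$ on a
compact interval $I$ of length $T$. The letter $C$ denotes constants depending
only on $\beta$. Put
$$
\mu=\frac{\beta}{1-\beta}\in(0,1),\qquad
\eta(s)=(4Ks)^{1/(1-\beta)},\qquad
\varrho(s)=K\eta(s)^\beta=K(4Ks)^\mu .
$$
Then
$$\eta(s)=4s\varrho(s).$$
One should think of $\eta(s)$ as the distance that two streamlines can drift
apart in time $s$, and of $\varrho(s)$ as their relative velocity. We assume
that the closed $\eta(T)$-neighborhood of $\gamma(I)$ lies in $\Omega$ and that
\begin{equation}\label{hyp}
|\nabla u(x)-\gamma'(t)|\le K|x-\gamma(t)|^\beta
\qquad\text{when } t\in I,\ |x-\gamma(t)|\le\eta(T).
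\end{equation}
For $0<s\le T$ define
$$
P(s)=\max_{\substack{t,t'\in I\\ |t-t'|\le s}}|\gamma'(t)-\gamma'(t')|,
\qquad e(s)=\varrho(s)\bigl(P(s)+\varrho(s)\bigr).
$$
Both functions are non-decreasing, and $e(s/2)\le2^{-\mu}e(s)$. Finally, write
$h(t)=H(\gamma(t))$, and let $h_J$ be the average of $h$ over an interval $J$.

\begin{lemma}\label{average}
Let $J\subset I$ be an interval of length $s>0$ and let $t_0$ be one of its
endpoints. If $|x-\gamma(t_0)|\le\eta(s)/2$, then
$$H(x)\,\le\,h_J+9e(s).$$
\end{lemma}

\begin{proof}
We omit the argument $s$ in $\eta$, $\varrho$, and $P$. Take the streamline
$\zeta$ of Proposition \ref{monotone} with $\zeta(t_0)=x$, running in the time
direction of $J$. Here $D$ is chosen to contain the closed
$\eta(T)$-neighborhood of $\gamma(I)$. Put $\xi=\zeta-\gamma$.

As long as $|\xi|\le\eta$ we have $|\xi'|\le\varrho$ by \eqref{hyp}, and hence
$|\xi|\le\eta/2+s\varrho=3\eta/4$. Therefore $\zeta$ exists on the whole of $J$,
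and there $|\xi|\le\eta$ and $|\xi'|\le\varrho$.

Since both curves are streamlines,
$$
H(\zeta)-H(\gamma)=\langle\gamma',\xi'\rangle+\tfrac12|\xi'|^2,\qquad
\frac{d}{dt}\bigl(u(\zeta)-u(\gamma)\bigr)=2\bigl(H(\zeta)-H(\gamma)\bigr).
$$
Subtract the first identity from the second. With $c=\gamma'(t_0)$ the result
reads
$$
H(\zeta)-H(\gamma)
=\frac{d}{dt}\bigl(u(\zeta)-u(\gamma)-\langle c,\xi\rangle\bigr)
-\langle\gamma'-c,\xi'\rangle-\tfrac12|\xi'|^2 .
$$
On the segment from $\gamma(t)$ to $\zeta(t)$ we have
$|\nabla u-c|\le P+\varrho$. Consequently
$|u(\zeta)-u(\gamma)-\langle c,\xi\rangle|\le(P+\varrho)\eta$, and
$$
\int_J\bigl(H(\zeta)-H(\gamma)\bigr)\,dt
\,\le\,2(P+\varrho)\eta+sP\varrho\,\le\,9s\varrho(P+\varrho).
$$
It remains to use $H(\zeta)\ge H(x)$.
\end{proof}

This estimate is one-sided. Because it holds in both time directions and at all
scales, it nevertheless controls the oscillation.

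\begin{lemma}\label{oscillation}
For every interval $J\subset I$ of length $s>0$,
\begin{equation}\label{osc}
\osc_J h\,\le\,Ce(s).
\end{equation}
Moreover, if $t\in I$, $s\le T/2$, and $|x-\gamma(t)|\le\eta(s)/2$, then
\begin{equation}\label{tube}
H(x)-h(t)\,\le\,Ce(s).
\end{equation}
\end{lemma}

\begin{proof}
A point $t\in J$ divides $J$ into at most two non-degenerate intervals. Apply
Lemma \ref{average} with $x=\gamma(t)$ to each, multiply by the lengths, and
add. This gives
$$h(t)\,\le\,h_J+9e(s),\qquad t\in J.$$
If $J'$ is either half of $J$ and $J''$ is the other half, it follows that
$$h_{J'}\,=\,2h_J-h_{J''}\,\ge\,h_J-9e(s).$$
Now bisect repeatedly, always keeping a half that contains $t$. Since $h$ is
continuous,
$$
h(t)\,\ge\,h_J-9\sum_{j=0}^\infty e(2^{-j}s)
\,\ge\,h_J-\frac{9e(s)}{1-2^{-\mu}} .
$$
This proves \eqref{osc}.

If $s\le T/2$, then $t$ is an endpoint of some interval $J\subset I$ of length
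$s$. Lemma \ref{average} and \eqref{osc} for this interval give \eqref{tube}.
\end{proof}

The quantity $e(s)$ still contains the turning $P(s)$ of the streamline. A
streamline that turns fast forces the speed to increase towards the inner side
of the bend, and this increase is limited by \eqref{tube}. That closes the
estimate.

\begin{prop}\label{turning}
Let $\nu=(1+\mu)/2$. Then, for $0<s\le T$,
\begin{equation}\label{final}
e(s)\,\le\,C\varrho(s)^2+C\varrho(s)\Bigl(\frac sT\Bigr)^{\nu}P(T).
\end{equation}
\end{prop}

\begin{proof}
Let $0<s\le\sigma\le T/2$, and let $t_1<t_2$ be points of $I$ with
$t_2-t_1\le s$. Take any vector $\xi$ with
$|\xi|=\eta(\sigma)/2=2\sigma\varrho(\sigma)$. By \eqref{shift} and
\eqref{tube},
$$
\Bigl[u(\gamma+\xi)-u(\gamma)\Bigr]_{t_1}^{t_2}\,\le\,Cs\,e(\sigma).
$$
By \eqref{hyp},
$|u(\gamma+\xi)-u(\gamma)-\langle\gamma',\xi\rangle|\le\varrho(\sigma)|\xi|$.
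Hence
$$
\langle\gamma'(t_2)-\gamma'(t_1),\xi\rangle
\,\le\,Cs\,e(\sigma)+2\varrho(\sigma)|\xi| .
$$
The direction of $\xi$ is arbitrary. Dividing by $|\xi|$, we obtain
$$P(s)\,\le\,C_0\,\frac s\sigma\,P(\sigma)+C_0\,\varrho(\sigma),$$
where $C_0=C_0(\beta)$.

Since $\nu<1$, we can fix $\theta\in(0,1)$ with $C_0\theta\le\theta^\nu$. For
$\sigma_k=\theta^kT/2$ we then have
$P(\sigma_{k+1})\le\theta^\nu P(\sigma_k)+C_0\varrho(\sigma_k)$. Because
$\varrho(\sigma_j)=\theta^{-(k-j)\mu}\varrho(\sigma_k)$ and $\nu>\mu$, iteration
yields
$$
P(\sigma_k)\le\theta^{k\nu}P(T)
+C_0\varrho(\sigma_k)\sum_{j=0}^{k-1}\theta^{(k-1-j)\nu-(k-j)\mu}
\le\theta^{k\nu}P(T)+C\varrho(\sigma_k).
$$
As $P$ is monotone, $P(s)\le C(s/T)^\nu P(T)+C\varrho(s)$ for all $s\le T$. This
is \eqref{final}.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{cubic}]
We may assume that $K(\gamma)<\infty$ and $a<b$. Fix $K>K(\gamma)$ and
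$\beta=\frac13$. Divide $[a,b]$ into finitely many intervals, each so short that
the assumptions of Section \ref{est} hold on it. It suffices to treat one such
interval $I=[t_1,t_2]$, of length $T$.

Now $\mu=\frac12$, $\nu=\frac34$, and $\varrho(s)^2=4K^3s$. By \eqref{final},
$$e(s)\,\le\,CK^3s+O(s^{5/4})\qquad\text{as } s\to0,$$
with an absolute constant $C$. Split $I$ into $N$ equal parts and apply
\eqref{osc} to each of them:
$$
|h(t_2)-h(t_1)|\,\le\,CN\,e(T/N)\,\le\,CK^3T+O(N^{-1/4}).
$$
Let $N\to\infty$, add over the intervals, and let $K\to K(\gamma)$.

If $\nabla u\in C^\beta_{loc}$ with $\beta>\frac13$, then $K(\gamma)=0$ for
every arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Below, $z$ ranges over a compact subset of $\Omega$, and all constants are
uniform in $z$. For a sufficiently small fixed $T$, any streamline $\gamma$ with
$\gamma(0)=z$ can be continued to $[-T,T]$ and stays in a slightly larger
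compact set.

\medskip
\emph{Step 1.} Let $\nabla u\in C^\beta_{loc}$ with $\beta<\frac12$. If $T$ is
small, Section \ref{est} applies on $I=[0,T]$, with $K$ independent of $z$.
Since $P(T)$ is bounded and $\nu>\mu$, estimate \eqref{final} gives
$$e(s)\le Cs^{2\mu}\le C\eta(s)^{2\beta}.$$
For $x$ near $z$, choose $s$ so that $\eta(s)=2|x-z|$. Then \eqref{tube} yields
$H(x)-H(z)\le C|x-z|^{2\beta}$. Interchanging $x$ and $z$, we get
$H\in C^{2\beta}_{loc}$.

\medskip
\emph{Step 2.} Conversely, let $H\in C^{2\beta}_{loc}$. For small $\xi$ and $s$,
apply \eqref{action} on $[0,s]$ to $\gamma$ and to the two curves
$\gamma(t)\pm(1-t/s)\xi$. All three end at $\gamma(s)$, and the last term in
\eqref{action} vanishes for $\gamma$. We obtain
$$
2u(z)-u(z+\xi)-u(z-\xi)\,\le\,Cs|\xi|^{2\beta}+\frac{|\xi|^2}{s}.
$$
The same holds for $-u$. The choice $s=|\xi|^{1-\beta}$ bounds the second
differences of $u$ by $C|\xi|^{1+\beta}$, which characterizes
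$C^{1,\beta}_{loc}$, see \cite[Chapter V]{St}. This proves (i).

\medskip
\emph{Step 3.} Let $\nabla u\in C^\beta_{loc}$, where we may assume
$\frac12<\beta<1$. By Theorem \ref{cubic}, $H$ is constant on streamlines. By
(i), $H\in C^\kappa_{loc}$ for every $\kappa<1$. Fix $\kappa$ so close to $1$
that
$$\varepsilon:=\kappa(1+2\beta)-2>0,$$
and notice that $\varepsilon<2\beta-1$.

Let $s>0$ be small and $|\xi|\le s^2$. Let $\zeta$ be a streamline with
$\zeta(0)=z+\xi$. As long as $|\zeta-\gamma|\le2s^2$, we have
$|\zeta'-\gamma'|\le Cs^{2\beta}$. Since $1+2\beta>2$, this remains so on the
whole of $[0,s]$, and there
$$|\zeta(t)-\gamma(t)-\xi|\,\le\,Cs^{1+2\beta}.$$
Consequently, for $0\le t\le s$,
$$
H(\gamma(t)+\xi)=H(\zeta(t))+O(s^{2+\varepsilon})
=H(z+\xi)+O(s^{2+\varepsilon}),
$$
while $H(\gamma(t))=H(z)$.

Now average \eqref{shift} over $[0,s]$. Its last term is $O(s^{4\beta})$, and
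$u(\gamma+\xi)-u(\gamma)=\langle\gamma',\xi\rangle+O(s^{2+2\beta})$. Both
$4\beta$ and $1+2\beta$ exceed $2+\varepsilon$. We arrive at
\begin{equation}\label{taylor}
H(z+\xi)-H(z)=\langle a(s),\xi\rangle+O(s^{2+\varepsilon}),\qquad
a(s)=\frac{\gamma'(s)-\gamma'(0)}{s},
\end{equation}
for all $|\xi|\le s^2$.

Use \eqref{taylor} for $s$ and for $s'\in[s/2,s]$, with $|\xi|=s^2/4$. It
follows that $|a(s)-a(s')|\le Cs^\varepsilon$. Hence $a(s)$ has a limit $a_0$ as
$s\to0+$, and $|a(s)-a_0|\le Cs^\varepsilon$. Taking $s=|\xi|^{1/2}$ in
\eqref{taylor}, we get
$$
H(z+\xi)=H(z)+\langle a_0,\xi\rangle+O(|\xi|^{1+\varepsilon/2}),
$$
uniformly in $z$. Thus $H\in C^{1,\varepsilon/2}_{loc}$ and $a_0=\nabla H(z)$.

We have also shown that, on any streamline, the continuous function $\gamma'$
has the continuous right derivative $\nabla H(\gamma)$. Therefore
$\gamma\in C^2$ and $\gamma''=\nabla H(\gamma)$.
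\end{proof}

The next lemma spreads a lower bound for the speed. If the speed fell off too
fast outside a ball, the streamlines would bend more sharply than the spheres
and carry a low speed inwards.

\begin{lemma}\label{spread}
Assume that $\nabla u\in C^\beta_{loc}(\Omega)$ with $\beta>\frac12$. Let
$\overline B(x_1,R)\subset\Omega$ and $0<r<R$. If $|\nabla u|\ge m>0$ in
$\overline B(x_1,r)$, then
$$
|\nabla u(x)|\,\ge\,\frac{rm}{|x-x_1|}\qquad\text{when } r\le|x-x_1|\le R.
$$
\end{lemma}

\begin{proof}
Let $x_1=0$. Suppose first that $\nabla u\ne0$ in $\overline B_R$. Fix
$\lambda>1$. The function $F(x)=|x|^{2\lambda}H(x)$ is of class $C^1$ by Theorem
\ref{double}. We claim that its minimum over $r\le|x|\le R$ is attained on
$|x|=r$.

If not, it is attained at a point $z$ with $r<|z|\le R$. Then $\nabla F(z)=-cz$
with $c\ge0$, where $c=0$ if $|z|<R$. Hence
$$
\nabla H(z)=-c'z,\qquad c'\ge\frac{2\lambda H(z)}{|z|^2}>0 .
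$$
Let $\gamma$ be a streamline with $\gamma(0)=z$. Since $H$ is constant along it,
$\langle\nabla H(z),\gamma'(0)\rangle=0$, and so $\langle z,\gamma'(0)\rangle=0$.
Thus $|\gamma|^2$ has vanishing first derivative at $t=0$, and
$$
\frac12\frac{d^2}{dt^2}|\gamma|^2\Big|_{t=0}
=|\nabla u(z)|^2+\langle z,\nabla H(z)\rangle\le2(1-\lambda)H(z)<0 .
$$
For small $t\ne0$ we therefore have $r<|\gamma(t)|<|z|$ and
$H(\gamma(t))=H(z)$. Then $F(\gamma(t))<F(z)$, a contradiction. The claim
follows, and letting $\lambda\to1$ gives the estimate.

If $\nabla u$ had a zero in $\overline B_R$, we could take one of least modulus
$R'>r$ and apply the estimate in the balls of radius less than $R'$. By
continuity $|\nabla u|\ge rm/R'$ on $\partial B_{R'}$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
We may take $x_0=0$ and $R=1$. Let
$$
M=\max_{|x|\le2}\,(2-|x|)\,|\nabla u(x)|\,\ge\,\sup_{B_1}|\nabla u| .
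$$
We may assume $M>0$. Let the maximum be attained at $x_1$ and put $d=2-|x_1|$,
so that $|\nabla u(x_1)|=M/d$.

In $B(x_1,d/2)$ we have $|\nabla u|\le2M/d$, and so the oscillation of $u$ there
is at most $2M$. By \eqref{unif} there is $\theta=\theta(n)\in(0,\frac18)$ such
that
$$|\nabla u|\ge\frac{M}{2d}\qquad\text{in }\overline B(x_1,\theta d).$$
Since $B_1\subset\overline B(x_1,3)\subset\Omega$, Lemma \ref{spread} gives
$$
\inf_{B_1}|\nabla u|\,\ge\,\frac{\theta d}{3}\cdot\frac{M}{2d}
\,=\,\frac{\theta}{6}\,M .
$$
This is the desired inequality. It shows that the closed set $\{\nabla u=0\}$ is
also open in $\Omega$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bern}]
By Theorem \ref{harnack}, $\sup_{B_R}|\nabla u|\le C|\nabla u(0)|$ for every
$R$. Hence $\osc_{B_R}u=O(R)$, and \eqref{unif} gives
$[\nabla u]_{C^{\alpha_n}(B_{R/2})}=O(R^{-\alpha_n})$. Let $R\to\infty$.
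\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
By the Maximum Principle $0\le V\le1$, and the singularity at the origin is not
removable. Theorem 1.1 in \cite{SWY} states that, at such an isolated
singularity of a non-negative solution, $V(x)=V(0)+c|x|+o(|x|)$ with $c\ne0$.
Here $c=-L<0$. The functions $(V(rx)-1)/r$ thus converge to $-L|x|$ as $r\to0$,
locally uniformly outside the origin. By \eqref{unif} their gradients converge
as well, so that
$$\lim_{x\to0}|\nabla V(x)|=L .$$

Assume that the speed is constant on every streamline. Let $x\in G$ be a point
with $m=|\nabla V(x)|>0$, and follow a streamline from $x$ forward as long as
possible. Along it $V$ grows at the rate $m^2$. It has therefore finite length
and converges to a point of $\partial G$ where $V>0$, that is, to the origin.
Hence $m=L$, and the length of the streamline is $(1-V(x))/L$.

Thus $|\nabla V|$ takes only the values $0$ and $L$. Since $G$ is connected,
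$|\nabla V|\equiv L$. The formula for the length now gives $|x|\le1/L$ in $G$.
On the other hand, integration along a shortest segment from $0$ to
$\partial\Omega$ gives $1\le L\dist(0,\partial\Omega)$. We conclude that
$\Omega=B_{1/L}$.

The last assertion follows from Theorem \ref{cubic}.
\end{proof}

\section{The Exponents $\frac13$ and $\frac12$}\label{ex}

The two examples below are planar. They serve in every dimension, as functions
independent of the remaining variables.

\paragraph{The exponent $\frac13$.} Aronsson's solution \cite{A3}
$$u=|x_1|^{4/3}-|x_2|^{4/3}$$
is of class $C^{1,1/3}$. The positive $x_1$-axis is a streamline. On each of its
compact arcs $K(\gamma)=\frac43$, and
$$
\frac{d}{dt}|\nabla u(\gamma(t))|^2=\frac{128}{81}=\frac23\,K(\gamma)^3 .
$$
So the exponent in Theorem \ref{cubic} cannot be lowered, and the cubic bound is
attained up to the value of the constant. The function
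$|\nabla u|^2=\frac{16}{9}(|x_1|^{2/3}+|x_2|^{2/3})$ shows that the doubling in
Theorem \ref{double} is exact. Moreover, $u$ is entire, is not affine, and has a
critical point. Hence Theorem \ref{harnack} and Corollary \ref{bern} are false
for $\beta=\frac13$.

\paragraph{The exponent $\frac12$.} In polar coordinates in the half-plane
$x_1>0$, let
$$
u=\vartheta+f(r),\qquad
f(r)=\int_1^{\max\{r,1\}}\sqrt{1-\tau^{-2}}\;d\tau .
$$
Then $u\in C^{1,1/2}_{loc}$. It is a classical solution for $r<1$, where
$u=\vartheta$, and for $r>1$, where $|\nabla u|=1$.

Consider a point with $r=1$. No $C^2$-function touches $u$ from above there,
because $f(r)$ grows like $(r-1)^{3/2}$. If $\phi$ touches from below, then
$\nabla\phi$ is the unit tangent of the circle. Differentiating $\phi-\vartheta$
twice along the circle, we find $\Delta_\infty\phi\le0$. Thus $u$ is
$\infty$-harmonic.

However, $2H=\max\{r^{-2},1\}$ is not differentiable at $r=1$. Part (ii) of
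Theorem \ref{double} therefore fails for $\beta=\frac12$.

\paragraph{Epilogue.} We do not know whether Theorem \ref{harnack} and Corollary
\ref{bern} hold for $\frac13<\beta\le\frac12$ when $n\ge3$. In this range the
speed is constant on streamlines, but the last term in \eqref{shift} can no
longer be neglected. We expect that they do. If so, every entire solution that
is not affine would be no more regular than Aronsson's.

\end{document}
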